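\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\title{Equivalence, Completeness and Root Distributions of the\\
Bethe Ansatz Solutions of the Bose--Hubbard Dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bose--Hubbard dimer has a multiplicative Bethe ansatz solution, which comes from the
Quantum Inverse Scattering Method, and an additive one, which comes from a differential
operator. Links and Hibberd left open the problem of mapping one to the other. We solve it for
all couplings: each set of roots is the spectrum of an explicit matrix built from the other.
We then prove that, for $N$ particles, the multiplicative equations are complete except at no
more than $(N^3-N)/3$ values of the squared coupling, and that real exceptional couplings exist
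for every $N\geq3$ and every bias. Finally we determine the large $N$ distribution of the
multiplicative roots, for the attractive ground state at any bias and for all eigenstates when
the bias vanishes in the limit.
\end{abstract}

\noindent{\it Key words:} Bose--Hubbard dimer; Bethe ansatz; Baxter equation; root distribution

\section{Introduction}

Tunneling between two weakly linked Bose--Einstein condensates, including the self-trapping seen
in experiment \cite{albiez}, is commonly modelled by the Bose--Hubbard dimer \cite{leggett}.
Its Hamiltonian is
\begin{gather}
H=\frac k8(N_1-N_2)^2-\frac\mu2(N_1-N_2)-\frac{\mathcal E}2(b_1^\dagger b_2+b_2^\dagger b_1),
\label{ham}
\end{gather}
where $b_1$, $b_2$ are canonical bosons and $N_i=b_i^\dagger b_i$. The interaction $k$, the bias
$\mu$ and the tunneling amplitude $\mathcal E$ are real, with $k\mathcal E\neq0$. We fix the
conserved particle number $N=N_1+N_2\geq1$.

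Links and Hibberd \cite{lh} describe three exact solutions. Solution I is the algebraic Bethe
ansatz of Enol'skii et al.\ \cite{enolskii1}, and its equations are multiplicative. Solution II,
due to Enol'skii, Kuznetsov and Salerno \cite{enolskii2}, is of Gaudin type and requires
$\mu=0$. Solution III is additive and holds for all $\mu$. The mapping between I and III is
recorded in \cite{lh} as an unsolved problem.

Since then II and III have been shown to be equivalent \cite{lz}. Their ground-state roots have
been studied numerically \cite{rubeni} and in a continuum approximation \cite{lm}. Less is known
about solution~I. Its Bethe vectors were expanded in the Fock basis in \cite{ebb,santos}.
Ermakov, Byrnes and Bogoliubov \cite{ebb} state that it has $N+1$ solutions with distinct roots.
They also observe numerically that the roots of the attractive ground state are real and
separated by more than the string spacing.

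In Section 2 we construct the mapping between I and III. In Section 3 we use it to prove the
observation of \cite{ebb}, and to show that the count $N+1$ holds outside a finite set of
couplings, which is non-empty for $N\geq3$. Sections 4 and 5 give the limiting distributions of
the roots of solution~I, including those of the excited states.

\section{Mapping between solutions I and III}

We first recall the two solutions from \cite{lh}. Let $\eta^2=k/\mathcal E$ and
$\omega=-\mu/(\eta\mathcal E)$. The equations of solution I are
\begin{gather}
\eta^2(v_j^2-\omega^2)=\prod_{l\neq j}^N\frac{v_j-v_l-\eta}{v_j-v_l+\eta},\qquad j=1,\dots,N,
\label{baeI}
\end{gather}
and the eigenvectors are $\prod_jC(v_j)|0\rangle$, where
$C(v)=b_1^\dagger(v-\omega+\eta N_2)+\eta^{-1}b_2^\dagger$. As usual, a solution means an
unordered set of distinct numbers, no two of which differ by $\eta$. Solution III consists of
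sets of distinct non-zero numbers with
\begin{gather}
\frac{\mathcal Eu_j^2+(k(1-N)-2\mu)u_j-\mathcal E}{ku_j^2}=\sum_{l\neq j}^N\frac2{u_l-u_j},
\qquad j=1,\dots,N.
\label{baeIII}
\end{gather}
In terms of
\[
\delta=\frac{\mathcal E}k,\qquad \beta=\frac{2\mu}k,\qquad
y_j=\frac{\omega-v_j}\eta,\qquad z_j=\frac\delta{u_j},
\]
these two systems become
\begin{gather}
\frac{y_j(y_j+\beta)}{\delta^2}=\prod_{l\neq j}\frac{y_j-y_l+1}{y_j-y_l-1},\label{y}\\
\sum_{l\neq j}\frac2{z_j-z_l}=\frac{\delta^2}{z_j^2}+\frac{N-1-\beta}{z_j}-1.\label{z}
\end{gather}

Write an $n$-particle state as $(b_1^\dagger)^nR(z)|0\rangle$, where
$z=\delta b_2^\dagger/b_1^\dagger$ and $\deg R\leq n$. Then $N_2$ acts on $R$ as
$\theta=z\partial_z$. With $y=(\omega-v)/\eta$, the operator $C(v)$ raises $n$ by one and acts as
$\eta(\theta+z-y)$. For $n=N$ we have $H=kN^2/8-\mu N/2+k\mathcal D/2$, where
\begin{gather}
\mathcal D=(\theta+z)(\theta-N)+\beta\theta-\delta^2\partial_z
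=z^2\partial_z^2+\big(z^2+(1-N+\beta)z-\delta^2\big)\partial_z-Nz.
\label{D}
\end{gather}
In the Fock basis $H$ is real, symmetric and tridiagonal, with non-zero off-diagonal entries.
So its spectrum is simple, and every eigenvector has non-zero first and last components.
Thus $\mathcal D$ has eigenvalues $\lambda_0<\dots<\lambda_N$, with real monic eigenpolynomials
$P_0,\dots,P_N$ of degree $N$ and $P_m(0)\neq0$. The ground state is $m=0$ for $k>0$ and $m=N$
for $k<0$.

The zeros of $P_m$ are simple, because $z=0$ is the only finite singular point of
$\mathcal D$. Equations (\ref{z}) say that $P=\prod_j(z-z_j)$ divides $\mathcal DP$, which has
degree at most $N$. Hence the solutions of (\ref{z}) are exactly the zero sets of
$P_0,\dots,P_N$.

Now define a linear map from polynomials in $y$ to polynomials in $z$ by
\begin{gather}
(\Phi R)(z)=R(\theta+z)\,1=e^{-z}\sum_{n\geq0}R(n)\frac{z^n}{n!}.
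\label{Phi}
\end{gather}
It sends $y^{\underline n}=y(y-1)\cdots(y-n+1)$ to $z^n$, so it is a bijection which preserves
degrees and leading coefficients. The series gives
\begin{gather}
\Phi[yR(y)]=(\theta+z)\Phi R,\qquad \Phi[yR(y-1)]=z\Phi R,\qquad
\Phi[R(y+1)-R(y)]=\partial_z\Phi R.
\label{inter}
\end{gather}
For arbitrary $v_1,\dots,v_N$ put $Q=\prod_j(y-y_j)$ and $\Phi Q=\prod_j(z-z_j)$. The action of
$C(v)$ found above yields
\begin{gather}
\prod_{j=1}^NC(v_j)|0\rangle=\eta^N\prod_{j=1}^N(\delta b_2^\dagger-z_jb_1^\dagger)|0\rangle,
\label{vec}
\end{gather}
which is a compact form of the expansions in \cite{ebb,santos}.

By (\ref{inter}), the operator $\mathcal B=\Phi^{-1}\mathcal D\Phi$ is
\[
\mathcal BR=y(y+\beta)\big(R(y)-R(y-1)\big)-NyR(y)-\delta^2\big(R(y+1)-R(y)\big).
\]
Its eigenvalue equation is the Baxter equation (cf.\ \cite{kss})
\begin{gather}
t(y)Q(y)=y(y+\beta)Q(y-1)+\delta^2Q(y+1),\qquad t(y)=y(y+\beta-N)+\delta^2-\lambda.
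\label{tq}
\end{gather}
The monic solutions of degree $N$ are therefore exactly $Q_m=\Phi^{-1}P_m$, with
$\lambda=\lambda_m$. We have $Q_m(0)=P_m(0)\neq0$. No two zeros of $Q_m$ differ by $1$, since
(\ref{tq}) would then produce infinitely many zeros. Equations (\ref{y}) say that $Q$ divides
$\mathcal BQ$, which has degree at most $N$. So the solutions of (\ref{y}) are exactly the zero
sets of those $Q_m$ whose zeros are simple. Evaluating $\mathcal DP_m$ at $z=0$, and taking the
coefficient of $y^N$ in $\mathcal BQ_m$, we find
\begin{gather}
E=\frac{kN^2}8-\frac{\mu N}2+\frac k2\lambda_m,\qquad
\lambda_m=\delta\sum_ju_j=\sum_jy_j+N\beta-\frac{N(N-1)}2.
\label{nrg}
\end{gather}

The mapping can also be written directly in terms of the roots. On polynomials of degree less
than $N$, the operator $R\mapsto yR\bmod Q_m$ has characteristic polynomial $Q_m$. The map
$\Phi$ carries it to $R\mapsto(\theta+z)R\bmod P_m$. Use the coordinates
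$\rho_j=R(z_j)/P_m'(z_j)$, so that $R=P_m\sum_l\rho_l/(z-z_l)$ and
\[
\frac{R'(z_j)}{P_m'(z_j)}=\sum_{l\neq j}\frac{\rho_j+\rho_l}{z_j-z_l}.
\]
After the diagonal is simplified by (\ref{z}), the matrix of this operator is
\begin{gather}
L_{jj}=\frac12\Big(z_j+\frac{\delta^2}{z_j}+N-1-\beta\Big),\qquad
L_{jl}=\frac{z_j}{z_j-z_l}\quad(j\neq l).
\label{L}
\end{gather}
Likewise $\Phi^{-1}$ carries $R\mapsto zR\bmod P_m$ to $R\mapsto yR(y-1)\bmod Q_m$. When the
$y_j$ are distinct, its matrix in the coordinates $R(y_j)/Q_m'(y_j)$ is
\begin{gather}
M_{jl}=\frac{y_j}{1+y_l-y_j}\prod_{i\neq j}\frac{y_j-y_i-1}{y_j-y_i}.
\label{M}
\end{gather}
This solves the problem of \cite{lh}.

\begin{result}
If $\{y_j\}$ solves \eqref{y}, the eigenvalues of $M$ solve \eqref{z}. If $\{z_j\}$ solves
\eqref{z}, then $\det(y-L)$ solves \eqref{tq}, and the eigenvalues of $L$ solve \eqref{y}
whenever they are distinct. The two maps are inverse to each other. Corresponding solutions have
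the same eigenvector \eqref{vec} and the same energy \eqref{nrg}.
\end{result}

The map $\Phi$ is a confluent analogue of the bispectral duality of Mukhin, Tarasov and
Varchenko \cite{mtv}. Their duality concerns difference equations with a full basis of
quasi-exponential solutions, which (\ref{tq}) does not have. The matrices $L$ and $M$ are Lax
matrices of the Calogero--Sutherland and rational Ruijsenaars--Schneider systems, whose duality
is due to Ruijsenaars \cite{ruij}. Such matrices are related to spin chain spectra in \cite{gzz}.

\section{Completeness of solution I}

We call solution I complete if (\ref{y}) has $N+1$ solutions. By Section 2, completeness can
fail only through a multiple zero of some $Q_m$. Only $\delta^2$ enters (\ref{tq}), so we take
$\delta>0$. The substitution $y\to y-\beta$ changes $\beta$ to $-\beta$ and shifts all the
$\lambda_m$ by the same amount, so from now on we also take $\beta\geq0$. Since the spectrum is
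simple, each $Q_m$ depends analytically on $\delta^2>0$.

We begin with large $\delta$. Here Hermite polynomials appear, as they do in the weakly coupled
Bose gas \cite{gaudin}. Fix $m$, let $\epsilon=\delta^{-1/2}$, and put
\[
y_j=\delta(1+\epsilon x_j)\quad(j\leq m),\qquad y_j=-\delta(1+i\epsilon x_j)\quad(j>m).
\]
Take logarithms in (\ref{y}), and divide by $2\epsilon$ in the first group and by $2i\epsilon$
in the second. The resulting equations are analytic at $\epsilon=0$, where they read
$x_j=\sum_{l\neq j}(x_j-x_l)^{-1}$ with $l$ in the same group as $j$. They are solved by the
zeros of the Hermite polynomials of degrees $m$ and $N-m$. The Jacobian there is the identity
plus a graph Laplacian with weights $(x_j-x_l)^{-2}$, so it is invertible. The implicit function
theorem gives a solution of (\ref{y}) with
\begin{gather}
y_j=\delta+\sqrt\delta\,x_j+O(1)\quad(j\leq m),\qquad
y_j=-\delta-i\sqrt\delta\,x_j+O(1)\quad(j>m),
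\label{herm}
\end{gather}
where the $x_j$ are now the Hermite zeros. By (\ref{nrg}) it has
$\lambda=(2m-N)\delta+O(\sqrt\delta)$. These $N+1$ solutions exhaust the spectrum in increasing
order, so (\ref{herm}) gives the zeros of $Q_m$. As $Q_m$ is real, the first $m$ zeros are real
and positive for large $\delta$. The others form $\lfloor(N-m)/2\rfloor$ non-real conjugate
pairs, together with one negative zero if $N-m$ is odd.

Next consider the sequence $Q_m(0),Q_m(1),\dots$, which is eventually positive, locally
uniformly in $\delta$. Its first term never vanishes. If $Q_m(n)=0$ with $n\geq1$, then
(\ref{tq}) gives $Q_m(n-1)Q_m(n+1)<0$. So the number of sign changes is independent of $\delta$,
and by (\ref{herm}) it equals $m$. In particular $Q_N$ has $N$ distinct positive zeros. The gaps
between them are continuous in $\delta$, never equal to $1$, and large for large $\delta$. This
proves the observation of \cite{ebb}, and extends it to an oscillation theorem for all levels.

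\begin{result}
For $\beta\geq0$ and $\delta\neq0$, the sequence $Q_m(0),Q_m(1),\dots$ changes sign exactly $m$
times. The roots $y_j$ of the attractive ground state are real and positive, and any two differ
by more than $1$.
\end{result}

To count the exceptional couplings write $P=\sum_nc_nz^n$, with $c_N=1$ and $c_{N+1}=0$. The
equation $\mathcal DP=\lambda P$ gives
\[
(N+1-n)c_{n-1}=\big(n(n-N+\beta)-\lambda\big)c_n-\delta^2(n+1)c_{n+1},\qquad n=N,\dots,1.
\]
So the coefficients of $Q=\sum_nc_ny^{\underline n}$ are polynomials in $\lambda$ and
$\delta^2$. The product of discriminants
\[
D(\delta^2)=\prod_{m=0}^N\operatorname{disc}Q_m
\]
is symmetric in the $\lambda_m$, and hence is a polynomial in $\delta^2$. By (\ref{herm}),
$\operatorname{disc}Q_m$ is asymptotic to a non-zero multiple of $\delta$ to the power
$2m(N-m)+\binom m2+\binom{N-m}2$. These exponents add up to $4\binom{N+1}3$, so $D$ has degree
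$(N^3-N)/3$.

It remains to decide whether $D$ has positive zeros. The number of real zeros of $Q_m$ can
change only where its discriminant vanishes. It is therefore enough to find $m\leq N-2$ such
that $Q_m$ has only real zeros for small $\delta$. At $\delta=0$ the operator $\mathcal D$ is
triangular, with eigenvalues $n(n-N+\beta)$, $n=0,\dots,N$. Substitution in (\ref{tq}) shows
that the corresponding limits of the Baxter polynomials are
\[
q_n(y)=y^{\underline n}\,(y+\beta)^{\underline{N-n}}.
\]
There are three cases.

If $\beta\notin\mathbb Z$, every $q_n$ has simple real zeros, so every $m\leq N-2$ will do. We
can also count. At a point where the zeros of $Q_m$ have multiplicities $n_i$, the number of
non-real pairs changes by at most $\sum_i(n_i-1)$. This is the corank of the Sylvester matrix of
$Q_m$ and $Q_m'$, so it is at most the order of vanishing of $\operatorname{disc}Q_m$. Hence $D$
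has at least $\sum_m\lfloor(N-m)/2\rfloor=\lfloor N^2/4\rfloor$ positive zeros, counted with
multiplicity.

If $\beta$ is a positive integer and $N\geq2$, take $m=N-2$. The third largest of the numbers
$n(n-N+\beta)$ is attained at $n=0$ for $\beta=1$, and at $n=N-2$ for $\beta\geq2$. In both
cases $q_n$ has simple real zeros.

If $\beta=0$ and $N\geq3$, take $m=N-3$. Then $Q_m\to q_1=y^2(y-1)\cdots(y-N+2)$, so $Q_m$ has
at least $N-2$ positive zeros for small $\delta$. By Result 2 the sign of $Q_m(0)$ is
$(-1)^{N-3}$, which is opposite to the sign at $-\infty$. So there is also a negative zero, and
the last zero must then be real. For $\beta=0$ and $N=2$, the Baxter polynomials are
$y^2-y-\delta^2$ and $y^2-(1+\lambda)y+\delta^2$ with $\lambda(1+\lambda)=4\delta^2$. Their
discriminants are $1+4\delta^2$ and $1+\lambda$, which do not vanish.

\begin{result}
Fix $N$ and $\mu/k$. Solution I is complete if and only if $D(\mathcal E^2/k^2)\neq0$, where $D$
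is a polynomial of degree $(N^3-N)/3$. It is complete for all real $\mathcal E/k\neq0$ if and
only if $N=1$, or $N=2$ and $\mu=0$. If $2\mu/k\notin\mathbb Z$, each level $m\leq N-2$ is missed
at some real coupling, and $D$ has at least $\lfloor N^2/4\rfloor$ positive zeros counted with
multiplicity.
\end{result}

At an exceptional coupling, the missing eigenvector is still given by (\ref{vec}), with the
zeros of $Q_m$ repeated according to their multiplicity.

\section{Root distribution of the attractive ground state}

Let $N\to\infty$. For each $N$ choose couplings and an eigenstate, with Baxter polynomial $Q$
and eigenvalue $\lambda$, such that
\begin{gather}
\frac\delta N\to\gamma>0,\qquad\frac\beta N\to\nu\geq0,\qquad\frac{\delta^2-\lambda}{N^2}\to A.
\label{scal}
\end{gather}
By (\ref{nrg}), $A$ parametrises the scaled energy. Let $\sigma_N$ be the probability measure
which gives mass $1/N$ to $y_j/N$ for each zero $y_j$ of $Q$.

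In the Fock basis $\delta^2-\mathcal D$ has diagonal entries $n(N-n)-\beta n+\delta^2$ and
off-diagonal entries $\delta\sqrt{(n+1)(N-n)}$. Its extreme eigenvalues, divided by $N^2$, tend
to
\begin{gather}
A_{\min}=\min_{0\leq x\leq1}\Big[\big(\gamma-\sqrt{x-x^2}\big)^2-\nu x\Big],\qquad
A_{\max}=\max_{0\leq x\leq1}\Big[\big(\gamma+\sqrt{x-x^2}\big)^2-\nu x\Big].
\label{range}
\end{gather}
Indeed, Gershgorin's theorem gives these as bounds. They are attained by trial vectors with
entries $(-1)^n$, respectively $1$, on $\lfloor\sqrt N\rfloor$ consecutive basis states.

We next show that the $\sigma_N$ are supported in a fixed disc. By (\ref{scal}) there is a
constant $c$ such that $|t(y)|\geq\frac12|y(y+\beta)|+2\delta^2$ for $|y|\geq cN$. Suppose that
$Q(y_0)=0$ with $|y_0|\geq(c+7)N$, and put $f_n=|Q(y_0+n)|$. Then $f_0=0<f_1$, and induction
using (\ref{tq}) gives $f_{n+1}\geq2f_n$ for $0\leq n<7N$. Hence $f_{7N}\geq64^Nf_N>0$. On the
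other hand, Lagrange interpolation at $y_0,\dots,y_0+N$ gives
\[
f_{7N}\leq f_N\sum_{n=0}^N\frac{(7N)^N}{n!\,(N-n)!}\leq(14e)^Nf_N.
\]
This is a contradiction, since $14e<64$. To prove that $\sigma_N$ converges weakly, it is
therefore enough to identify the limit $\sigma$ of an arbitrary convergent subsequence.

For $x>0$ define
\begin{gather}
\varphi(x)=\arccos\frac{x(x+\nu-1)+A}{2\gamma\sqrt{x(x+\nu)}},
\label{phi}
\end{gather}
where $\varphi=0$ if the argument exceeds $1$, and $\varphi=\pi$ if it is less than $-1$.

For the attractive ground state the roots are real, so their density can be read off from the
difference equation, in the spirit of \cite{kras}. By Result 2, $\sigma$ has a density
$\rho\leq1$ supported in $[0,\infty)$. Put $g(\xi)=\int(\xi-x)^{-1}d\sigma(x)$. For non-real
$\xi$ we have $Q(N\xi\pm1)/Q(N\xi)\to e^{\pm g(\xi)}$, so by (\ref{tq}) $\Lambda=e^g$ satisfies
\begin{gather}
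\gamma^2\Lambda^2-\big(\xi(\xi+\nu-1)+A\big)\Lambda+\xi(\xi+\nu)=0.
\label{char}
\end{gather}
At $\xi=x>0$ the roots of (\ref{char}) have arguments $\pm\varphi(x)$. Almost everywhere
$g(x+i0)$ exists and has imaginary part $-\pi\rho(x)\in[-\pi,0]$. It follows that
$\rho=\varphi/\pi$.

\begin{result}
For the attractive ground state, and for all $\gamma>0$ and $\nu\geq0$, the measures $\sigma_N$
converge weakly to the measure with density $\varphi/\pi$ on $(0,\infty)$, where $A=A_{\min}$.
\end{result}

For $\nu=0$ and $\gamma<1/2$ we have $A=0$, and the density equals $1$ on $(0,1-2\gamma)$. So a
fraction $1-2\gamma$ of the roots has the unit spacing assumed in \cite{ebb}. This fraction
vanishes at the known transition point $|k|N=2|\mathcal E|$ \cite{lm,rubeni}.

\section{Root distribution of an arbitrary eigenstate}

We now take $\nu=0$ in (\ref{scal}), which includes $\mu=0$, and allow any sequence of
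eigenstates. The roots are in general complex, and (\ref{char}) alone does not locate them. We
construct a candidate for the logarithmic potential of $\sigma$, bound the true potential by it,
and then apply the maximum principle. Potential theory is used in a related way for differential
operators in \cite{br}.

By (\ref{range}) we may write $A=r^2$, with $r\geq0$ and $|r-\gamma|\leq\frac12$. There are
three regimes:
\[
\text{(a)}\ \ r\leq\tfrac12-\gamma,\qquad\quad
\text{(b)}\ \ r>\big|\tfrac12-\gamma\big|,\qquad\quad
\text{(c)}\ \ r=\gamma-\tfrac12>0.
\]
Put
\[
F(\xi)=\xi-1+\frac{r^2}\xi,\qquad
\chi(\xi)=\operatorname{arccosh}\Big({-\frac{F(\xi)}{2\gamma}}\Big),\qquad
a_\pm=\gamma+\tfrac12\pm\sqrt{(\gamma+\tfrac12)^2-r^2}.
\]
Then $0\leq a_-\leq r\leq a_+$, and $\varphi$ vanishes outside $(a_-,a_+)$. We take the
principal branch, with $\Re\chi>0$ and $|\Im\chi|<\pi$. Since
$\Im F=(1-r^2/|\xi|^2)\Im\xi$, this branch is analytic in the upper half-plane $\mathbb H$
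except on
\[
\Gamma=\big\{\xi\in\mathbb H:\ |\xi|=r,\ \Re\xi\geq\tfrac12-\gamma\big\}.
\]
This set is empty in case (a), and is the whole semicircle in case (c). In case (b) it is the
arc which joins $r$ to
\[
p=\tfrac12-\gamma+i\sqrt{r^2-(\tfrac12-\gamma)^2}.
\]
On $\Gamma$ the boundary value of $\chi$ is $i\psi$ from inside the circle and $-i\psi$ from
outside, where $\psi\in[0,\pi]$ and $2\gamma\cos\psi=1-2\Re\xi$. The roots of (\ref{char}) are
$\Lambda_\pm=-(\xi/\gamma)e^{\pm\chi}$. The functions $\ell_\pm=\log|\Lambda_\pm|$ extend
continuously to all $\xi\neq0$.

In case (b) we need a second arc. On the simply connected set $\mathbb H\setminus\Gamma$ let
\[
h(\xi)=2\Re\int_p^\xi\chi(\xi')\,d\xi'.
\]
For $0\leq s<\Im p$, the only point of the closure of $\Gamma$ at height $s$ is
$q(s)=\sqrt{r^2-s^2}+is$. The part of $\Gamma$ between $p$ and $q(s)$ lies above this height,
and $\psi$ increases from $0$ along it. Integration by parts shows that the limit of $h$ at
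$q(s)$ from the left is
\[
-2\int_p^{q(s)}\psi\,d\Im\xi=2\int_p^{q(s)}(\Im\xi-s)\,d\psi>0.
\]
On the horizontal half-line to the left of $q(s)$, the function $h$ increases from $-\infty$
with slope $2\Re\chi$. This slope is positive, except on $[a_-,r]$ when $s=0$, where it
vanishes. So $h$ has exactly one zero $\kappa(s)+is$ on the half-line. The function $\kappa$ is
continuous, it is analytic for $s>0$, and $\xi_0:=\kappa(0)<a_-$.

As $s\to\Im p$ this zero tends to $p$. Indeed, $h<0$ to the left of $p$. If $\Re p\geq0$ then
$q(s)\to p$, and if $\Re p<0$ then $h>0$ immediately to the right of $p$. The zeros therefore
form an arc $K$ from $\xi_0$ to $p$, which meets $\Gamma$ only at $p$. Let $\Omega$ be the domain
bounded by $K$, $\Gamma$ and $[\xi_0,r]$. In case (a) let $K$ and $\Omega$ be empty. In case (c)
let $K$ be empty and let $\Omega$ be the upper half of the disc $|\xi|<r$.

In all three cases define
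\[
G=\log(-\xi/\gamma)+\chi\ \ \text{in }\Omega,\qquad
G=\log(-\xi/\gamma)-\chi\ \ \text{in }\mathbb H\setminus\overline\Omega,
\]
with the principal logarithm. The boundary values agree on $\Gamma$, so $G$ is analytic on the
simply connected set $\mathbb H\setminus K$. At infinity $G=\xi^{-1}+O(\xi^{-2})$. Let
$V=\Re\int G\,d\xi$, normalised by $V=\log|\xi|+o(1)$. The jump of $V$ across $K$ is $h=0$, and
$G$ has at worst a logarithmic singularity at $0$. So $V$ extends continuously to $\mathbb C$,
with $V(\bar\xi)=V(\xi)$.

We now compute $\sigma_*=\Delta V/2\pi$. Near an interior point of $K$, the function $V$ is a
harmonic function plus $\max(h,0)$. This gives the measure $|\chi|\,|d\xi|/\pi$ on $K$, and its
mirror image on the conjugate arc $K^*$. On the real axis the density is $-\Im G(x+i0)/\pi$. It
is zero for $x<0$, where $F\leq-1-2r\leq-2\gamma$. For $x>0$ we have
$\Im\chi(x+i0)=(\pi-\varphi)\operatorname{sgn}(r-x)$. So the density is $\varphi/\pi$ if $x>r$
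or $x\in\partial\Omega$, and it is $2-\varphi/\pi$ otherwise. There are no point masses, since
$V$ is continuous. Thus $V$ is harmonic outside the set
\[
S=\begin{cases}
[0,a_+]&\text{in case (a)},\\
K\cup K^*\cup[0,\xi_0]\cup[a_-,a_+]&\text{in case (b)},\\
[a_-,a_+]&\text{in case (c)},
\end{cases}
\]
where $[0,\xi_0]$ is empty if $\xi_0<0$. In each case $S$ has zero area and connected
complement.

We turn to the true potential. Along the subsequence for which $\sigma_N\to\sigma$, the
functions $U_N(\xi)=N^{-1}\log|Q(N\xi)|-\log N$ converge in $L^1_{\rm loc}$ to
$U(\xi)=\int\log|\xi-x|\,d\sigma(x)$. Upper semicontinuity of the kernel gives
$\limsup U_N(\xi_N)\leq U(\xi)$ whenever $\xi_N\to\xi$. By the sub-mean value inequality for $U$
and the $L^1$ convergence, $U_N(\xi_N)\to U(\xi)$ for some sequence $\xi_N\to\xi$.

Let $[\xi',\xi'']$ be a horizontal segment, oriented to the right, which does not contain $0$.
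We claim that
\begin{gather}
U(\xi')\leq U(\xi'')-\int_{\xi'}^{\xi''}\ell_-\,dx.
\label{one}
\end{gather}
If moreover $\ell_-<\ell_+$ on the segment, we claim that each of its points $\xi$ satisfies
\begin{gather}
U(\xi)\leq\max\Big(U(\xi')+\int_{\xi'}^{\xi}\ell_-\,dx,\ \
U(\xi'')-\int_\xi^{\xi''}\ell_+\,dx\Big).
\label{two}
\end{gather}

To prove these, fix $\xi$ on the segment and choose $\xi_N\to\xi$ with $U_N(\xi_N)\to U(\xi)$.
Let $X_n$ be the vector with entries $Q(N\xi_N+n-1)$ and $Q(N\xi_N+n)$. By (\ref{tq}),
\[
X_{n+1}=\big(T(\xi+n/N)+o(1)\big)X_n,\qquad
T(\xi)=\begin{pmatrix}0&1\\-\xi^2/\gamma^2&\xi F(\xi)/\gamma^2\end{pmatrix},
\]
uniformly while $\xi+n/N$ lies on the segment. The matrix $T$ is invertible, with eigenvalues
$\Lambda_\pm$.

For (\ref{one}) take $\xi=\xi'$ and $\epsilon>0$. The spectral radius of $T^{-1}$ is
$e^{-\ell_-}$. By compactness the segment splits into finitely many pieces, on each of which
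$\|T^{-1}\|\leq e^{\epsilon-\ell_-}$ in some fixed operator norm. We multiply these bounds from
the right end to the left. The changes of norm cost a factor independent of $N$. Taking
$N^{-1}\log$, and letting $N\to\infty$ and then $\epsilon\to0$, gives (\ref{one}).

For (\ref{two}) let $X_n^\pm$ be the coordinates of $X_n$ in the eigenbasis $(1,\Lambda_\pm)$ of
$T(\xi+n/N)$. Then $X^\pm_{n+1}=\Lambda_\pm X_n^\pm+o(\|X_n\|)$ uniformly. Since
$|\Lambda_+|-|\Lambda_-|$ has a positive lower bound, for large $N$ the inequality
$|X_n^+|\geq|X_n^-|$ passes from $n$ to $n+1$. If it holds at $n=0$, then $|X_n^+|$ is
multiplied by $|\Lambda_+|+o(1)$ at each step from $\xi$ to $\xi''$. This gives the second bound
in (\ref{two}). Otherwise it fails for all $n\leq0$, and $|X_n^-|$ is multiplied by
$|\Lambda_-|+o(1)$ at each step from $\xi'$ to $\xi$. This gives the first bound.

We can now compare $U$ with $V$. Both are symmetric under conjugation, and $U-V\to0$ at
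infinity. Letting $\xi''\to+\infty$ in (\ref{one}) shows that $U\leq V$ on every rightward
horizontal ray which avoids $0$ and on which $V$ has slope $\ell_-$. This covers $\mathbb H$ in
case (a). It covers $[a_-,\infty)$ in case (c), because $\ell_+=\ell_-$ on $[a_-,r]$. In case
(b) it covers the rays which start at $q(s)$, for $0<s<\Im p$.

On the half-line to the left of such a point $q(s)$ we have $\ell_-<\ell_+$ and
$V=\max(W,W+h)$. Here $W$ has slope $\ell_-$ and equals $V$ far to the left, while $W+h$ has
slope $\ell_+$ and equals $V$ near $q(s)$. In (\ref{two}) let $\xi'\to-\infty$ and
$\xi''\to q(s)$. Since $U$ is upper semicontinuous and $U(q(s))\leq V(q(s))$, we obtain
$U\leq\max(W,W+h)=V$. So in case (b), $U\leq V$ throughout the strip $0<\Im\xi<\Im p$.

The value of a subharmonic function at a point equals its upper limit along any segment ending
at that point \cite[Theorem 3.8.3]{ransford}. The inequality $U\leq V$ therefore extends to the
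closed half-plane in case (a), and to the closed strip in case (b). In every case it holds on
$S$. The function $U-V$ is upper semicontinuous on the Riemann sphere, is subharmonic on the
connected complement of $S$, and vanishes at infinity. By the maximum principle it vanishes
identically off $S$. Since $S$ has zero area, $\sigma=\sigma_*$.

\begin{result}
For any sequence of eigenstates satisfying \eqref{scal} with $\nu=0$ and $A=r^2$, the measures
$\sigma_N$ converge weakly. The limit depends only on $\gamma$ and $r$, as follows.
\begin{itemize}
\item[\rm(a)] If $r\leq\frac12-\gamma$, it has density $2-\varphi/\pi$ on $(0,r)$ and
$\varphi/\pi$ on $(r,a_+)$.
\item[\rm(b)] If $r>|\frac12-\gamma|$, it is the sum of the density $\varphi/\pi$ on
$[a_-,a_+]$, the measure $|\chi|\,|d\xi|/\pi$ on $K$ together with its mirror image, and, if
$\xi_0>0$, a condensate of density $2$ on $[0,\xi_0]$.
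\item[\rm(c)] If $r=\gamma-\frac12>0$, it has density $\varphi/\pi$ on $[a_-,a_+]$.
\end{itemize}
\end{result}

For the repulsive ground state the answer is elementary. By (\ref{range}) we have
$r=\gamma+\frac12$. So we are in case (b), the interval $[a_-,a_+]$ is a single point, and
$p=\frac12-\gamma+i\sqrt{2\gamma}$. Let $w=\sqrt{(\xi-p)(\xi-\bar p)}$ on
$\mathbb H\setminus\Gamma$, with $w(0)=r$. Then $2\gamma\sinh\chi=(\xi-r)w/\xi$, so that
$\xi\chi'=-(\xi+r)/w$. Integration by parts gives
\[
h(\xi)=2\Re(\xi\chi+w)+\log\frac{|\xi+\gamma-\frac12+w|^2}{2\gamma},\qquad
h(0)=1+2\gamma+\log2\gamma.
\]
Since $h$ is strictly increasing on $(-\infty,a_-]$, the condensate is present exactly when
$h(0)<0$. With $W_0$ the Lambert function, this condition is
\[
\lim_{N\to\infty}\frac{2|\mathcal E|}{kN}<W_0(1/e)=0.278\ldots.
\]
For weaker repulsion the limiting support is the single arc $K\cup K^*$. For stronger repulsion
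it is Y-shaped. Condensates of Bethe roots are known from Sutherland's work on the Heisenberg
ferromagnet \cite{suth}, and Y-shaped zero distributions occur for certain three-term
recurrences in the degree \cite{wang}.

Results 1--4 cover every bias, with negative $\beta$ reduced to positive $\beta$ by the shift of
Section 3. For $\nu>0$, the limiting distribution has been determined here only for the
attractive ground state.

\end{document}
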